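\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=25.4mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\SL}{\mathrm{SL}_2(\R)}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\STEP}[1]{\smallskip\noindent\underline{\emph{Step #1}}}

\begin{document}

\title[Quasistatic evolutions of planar foams]{Global quasistatic evolutions of planar foams\\ through topological changes}
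\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the classical quasistatic model for a dry foam on a flat two-dimensional torus. The films are in stable equilibrium at each instant, while the areas of the chambers obey von Neumann's law and the torus is slowly sheared. We prove that every cluster of finite perimeter generates a global evolution that is a stable Plateau foam at all times, satisfies an energy-dissipation balance, and crosses no energy barrier at its jumps. No cut-off length and no genericity assumption are needed. As long as the chambers stay large, every change of topology releases a definite amount of length. Hence the evolution is piecewise analytic, and its singular times can accumulate only at the finitely many instants at which a chamber disappears. Without diffusion they do not accumulate at all.
\end{abstract}

\maketitle

{\small\tableofcontents}

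\subsubsection*{List of symbols}
\begin{center}\small
\begin{tabular}{lll}
$\mu_E,\ P,\ m,\ d$ & length measure, length, areas, distance of clusters & \eqref{eq:basic}\\
$\cB(E,F)$ & height of the pass between $E$ and $F$ & Def.~\ref{def:transition}\\
$\ell_e,\ k_e$ & length and curvature of an edge & \eqref{eq:edge}\\
$b(X)$ & growth rates of the chambers & \eqref{eq:b}\\
$\cT_D$ & tame networks & Def.~\ref{def:tame}\\
$E(V),\ L(V)$ & cluster and total length of a limit $V$ of networks & Sec.~\ref{ss:tame}
\end{tabular}
\end{center}

\section{Introduction}

This paper is concerned with the slow evolution of two-dimensional dry foams. A periodic foam is a partition $X$ of a flat torus $\T_G=\R^2/G\Z^2$ into chambers, and its energy is the total length $P(X)$ of the separating films. Two variables with very different relaxation times are involved. The vector $m$ of the areas changes slowly, because gas diffuses through the films, whereas the shape of the films adjusts almost instantaneously.

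\subsection{The quasistatic model}

In the standard idealization, see \cite{WH}, the shape is always in stable equilibrium and the gas obeys Fick's law:
\begin{subequations}\label{eq:model}
\begin{align}
&X(t)\text{ is a local minimizer of $P$ on $\T_{G(t)}$ with areas } m(t),\label{eq:model-a}\\
&\dot m_i=-\kappa\sum\nolimits_j \ell_{ij}\,(p_i-p_j).\label{eq:model-b}
\end{align}
\end{subequations}
Here $G(t)\in\SL$ is an imposed deformation, $\kappa\ge0$ is the permeability, $\ell_{ij}$ is the length of the interface between the chambers $i$ and $j$, and the pressures $p_i$ are the Lagrange multipliers in \eqref{eq:model-a}. The films are then circular arcs meeting in threes at $120^\circ$. For a simply connected bubble with $n_i$ sides, \eqref{eq:model-b} becomes von Neumann's law $\dot m_i=\frac{\kappa\pi}3(n_i-6)$ from \cite{vN}. For constant $G$, system \eqref{eq:model} is the ideal soap froth model of coarsening. For $\kappa=0$ it is the rate-independent model of foam rheology, see \cite{Pr,WK}.

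\subsection{Topological changes}

Classical solutions of \eqref{eq:model} break down in finite time. An edge may shrink to a point (a T1 event), a bubble may vanish (a T2 event), two films may touch, or the equilibrium may lose its stability. The simplest example is the sheared honeycomb of \cite{Pr}: at strain $2/\sqrt3$ one third of the edges vanish, and the foam jumps to a honeycomb that is shorter by the factor $\sqrt3/2$.

Simulations of \eqref{eq:model}, see e.g.\ \cite{WK,HA}, proceed by reconnecting the films near such a defect and searching for a new equilibrium. It is not clear that a stable equilibrium can always be reached, nor that the rearrangements do not accumulate. To our knowledge, it has remained open whether \eqref{eq:model} has a solution for all times.

The rigorous results that we know concern neighboring problems. The static theory of clusters is well developed \cite{Al,Mo1,Ma,CLM}, and the space of planar equilibria is discussed in \cite{Mo2}. Kinetic equations built on von Neumann's law are analyzed in \cite{HHNV,KMP}; there the geometry is replaced by statistical rules. For the curvature flow of networks there are restarting theorems and global weak solutions \cite{INS,KT,MNPS}. That flow also satisfies von Neumann's law, but it has no area constraints and no instantaneous relaxation. The two models are opposite limits of the viscous froth model of \cite{Kern}.

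\subsection{Our results}

Theorem \ref{thm:main} provides a global solution of \eqref{eq:model} for every initial cluster of finite perimeter. The solution is a stable Plateau foam at \emph{every} time and satisfies an exact energy-dissipation balance. Its singular times can accumulate only at the instants at which a chamber vanishes. In particular, for $\kappa=0$ a finite strain produces finitely many rearrangements. For $\kappa>0$ and constant $G$, a stationary state is reached within an explicit time (Corollary \ref{cor:freeze}).

A solution concept for \eqref{eq:model} has to say which jumps are allowed. We borrow from the theory of rate-independent systems \cite{EM,MRS} the description of a jump by a transition curve run at frozen time, whose energy release enters the balance. As for the multi-rate systems of \cite{MR}, the slow variable is blocked while the fast one relaxes. We ask that the transition crosses no energy barrier, a condition close to the accessibility introduced in \cite{La} for fracture. No theorem from these papers is used, since the length of a partition does not fit their settings.

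The proof rests on two estimates.
\begin{itemize}
\item The number of edges of an equilibrium is bounded in terms of its length, its smallest area and the torus (Proposition \ref{prop:K}). Hence the equilibria form a subanalytic family of finite dimension. Bounds of this kind for stationary geodesic nets are discussed in \cite{Bo}. Our argument uses the $120^\circ$ condition and allows for curved edges.
\item Every degeneration allows for a barrier-free decrease of the length by a \emph{uniform} amount (Proposition \ref{prop:drop}). This is the main point. Edges of very different sizes may concentrate near one point, and then a local reconnection gains only an amount comparable to the smallest size. We carry this gain to the macroscopic scale by successive dilations.
\end{itemize}

Three limitations should be stated. First, as usual for clusters, a chamber may consist of several cells, which then share their gas. Corollary \ref{cor:cells} confines this convention to cells below an arbitrarily small area. Second, we do not exclude that rearrangements accumulate just before a chamber vanishes. Third, the transition curves are not required to solve a viscous equation, and we do not claim uniqueness after a jump.

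\subsection{Plan of the paper}

Section \ref{s:setup} introduces the solution concept and states the results. Section \ref{s:tools} collects some tools. The bound on the number of edges is derived in Section \ref{s:apriori}, and the jump transitions are constructed in Section \ref{s:jumps}. Section \ref{s:proofs} contains the proofs of the main results. The facts from subanalytic geometry that we need are listed in Appendix \ref{s:app}.

\subsection{General notations}

We identify $\R^2$ with $\mathbb C$. We write $|G|$ for the operator norm and $B_r$ for the open disc of radius $r$ around the origin. For $G\in\SL$ the torus $\T_G$ has area $1$, and the nonzero vectors of $G\Z^2$ have length at least $1/|G|$. Objects on different tori are compared after pulling them back to $\R^2/\Z^2$ by $G$. \emph{Definable} means definable in the o-minimal structure $\R_{\mathrm{an}}$.

\section{Setup and main results}\label{s:setup}

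\begin{hypothesis}[Data]\label{hyp}
We have $\kappa\ge0$, and $G:[0,\infty)\to\SL$ is real analytic up to $t=0$.
\end{hypothesis}

\subsection{Clusters and transition curves}

A \emph{cluster} is a partition $E=(E_i)_{i\in I}$ of $\T_G$, up to null sets, into finitely many sets of finite perimeter, called \emph{chambers}. We set
\begin{equation}\label{eq:basic}
\mu_E:=\cH^1\llcorner\textstyle\bigcup_i\partial^*E_i,\quad P(E):=\mu_E(\T_G),\quad m(E):=(|E_i|)_{i\in I},\quad d(E,F):=\frac12\sum_i|E_i\triangle F_i|.
\end{equation}
Recall that $P$ is lower semicontinuous in $(G,E)$, and that bounds on $|G|$ and $P$ give compactness for $d$, see \cite{Ma}. Chambers of zero area are discarded. If a single chamber is left, there are no films and all our statements are trivial, so the proofs assume at least two chambers. For $D\in\N$ we call $E$ \emph{$D$-bounded} if
\[
|G|\le D,\qquad P(E)\le D,\qquad m_i(E)\ge 1/D\quad\text{for all } i .
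\]

\begin{definition}[Transition curves]\label{def:transition}
A \emph{transition curve from $E$ to $F$ below the level $h$} is a $d$-continuous curve $(\Theta(s))_{s\in[0,1]}$ of clusters on a fixed torus with $\Theta(0)=E$, $\Theta(1)=F$ and
\[
m(\Theta(s))=m(E),\qquad P(\Theta(s))\le h\qquad\text{for all } s .
\]
We denote by $\cB(E,F)$ the infimum of the levels $h$ for which such a curve exists.
\end{definition}

The function $\cB$ is symmetric, and $P(F)\le \cB(E,F)\le\max\{\cB(E,H),\cB(H,F)\}$.

\subsection{Networks and Plateau foams}

An \emph{edge} is a circular arc or a segment
\begin{equation}\label{eq:edge}
\gamma_e(u)=Gy_e+w_e\int_0^u \mathrm e^{\mathrm i\beta_es}\dd s,\quad u\in[0,1],\qquad y_e\in\R^2/\Z^2,\ \ w_e\in\mathbb C\setminus\{0\},\ \ |\beta_e|\le2\pi .
\end{equation}
It has length $\ell_e=|w_e|$ and curvature $k_e=\beta_e/\ell_e$, and its unit tangent is denoted by $T$.

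\begin{definition}[Networks, Plateau foams]
A \emph{network} is a cluster whose boundary is an embedded graph made of finitely many edges, such that
\begin{itemize}
\item each edge either is a smooth closed curve without vertices or ends in vertices;
\item at each vertex exactly three ends meet, with distinct directions;
\item the chambers $l(e)$ and $r(e)$ to the left and to the right of an edge $e$ are different.
\end{itemize}
It is a \emph{Plateau foam} if all its angles equal $2\pi/3$ and there is $p\in\R^I$ with $k_e=p_{l(e)}-p_{r(e)}$ for all $e$.
\end{definition}

The three chambers at a vertex are distinct, so an edge that is not closed joins two different vertices and has $|\beta_e|<2\pi$. The components of the complement of the graph are called \emph{cells}.

We identify a network with its parameters $G$ and $(y_e,w_e,\beta_e,l(e),r(e))_e$. Convergence \emph{as networks} means convergence of suitably chosen parameters. The set of networks is locally compact, and nearby networks are isotopic. Two networks have the same \emph{type} if they are joined by a continuous family of networks.

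\begin{definition}[Stability]
A network $X$ is \emph{stable} if $P(Y)\ge P(X)$ for all networks $Y$ near $X$ with the same $G$ and $m$. It is \emph{strictly stable} if, in addition, equality holds only for translates of $X$.
\end{definition}

Circular arcs minimize length for given ends and signed area. Hence a stable network cannot be shortened by any area-preserving deformation that is small in $\mathrm C^1$.

Let $n_i$ be the number of corners of the $i$-th chamber of $X$, and let $\chi_i$ be its Euler characteristic. The vector
\begin{equation}\label{eq:b}
b_i(X):=\tfrac{\kappa\pi}{3}\,(n_i-6\chi_i)
\end{equation}
depends only on the type. For a Plateau foam it is the right-hand side of \eqref{eq:model-b}, by the Gauss--Bonnet formula. In that case we have
\begin{equation}\label{eq:pb}
p\cdot b(X)=-\kappa\int k^2\dd\mu_X\qquad\text{and}\qquad \sum\nolimits_i|b_i(X)|\le2\kappa\int|k|\dd\mu_X .
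\end{equation}

\subsection{Definition of quasistatic evolutions}

Given networks $X(t)$ on $\T_{G(t)}$ for $t\ge0$ and an initial cluster $E^0$ on $\T_{G(0)}$, we put $X(s):=E^0$ for $s<0$. We abbreviate $P(t):=P(X(t))$ and $m(t):=m(X(t))$, with $m_i=b_i=0$ for absent chambers.

\begin{definition}[Quasistatic evolutions]\label{def:sol}
We call $X$ a \emph{quasistatic evolution} starting from $E^0$ if the following conditions hold.
\begin{itemize}
\item[\upshape(S)] \emph{Stability:} $X(t)$ is a stable Plateau foam for every $t\ge0$, and $X(s)\to X(t)$ as networks for $s\downarrow t$.
\item[\upshape(N)] \emph{Von Neumann's law:} $m$ is locally absolutely continuous, and $\dot m(t)=b(X(t))$ for a.a.\ $t>0$.
\item[\upshape(E)] \emph{Energy-dissipation balance:} $P$ has locally bounded variation, and for $0\le s\le t$
\[
P(t)+\kappa\int_s^t\!\!\int k^2\dd\mu_{X(r)}\dd r+\sum_{s<r\le t}\big(P(r^-)-P(r)\big)=P(s)+\int_s^t\!\!\int T\cdot\dot GG^{-1}T\dd\mu_{X(r)}\dd r .
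\]
\item[\upshape(J)] \emph{Jump conditions:} for every $t\ge0$ and every $d$-limit point $E^-$ of $X(s)$ as $s\uparrow t$,
\[
\cB(E^-,X(t))\le P(t^-).
\]
If $X(s)$ converges as networks to a strictly stable $X^-$ as $s\uparrow t$, then $X(t)=X^-$.
\end{itemize}
A time $t>0$ is \emph{regular} if the parameters of $X$ can be chosen analytic near $t$, and \emph{singular} otherwise. It is an \emph{extinction time} if some area vanishes at $t$ and is positive on $[0,t)$.
\end{definition}

\begin{remark}[Consistency with classical solutions]
Let $Y(t)$, $t\in[0,t_1)$, be a continuous family of Plateau foams solving (N). Suppose that at each $Y(t)$ the constrained Hessian of $P$, in the coordinates of Lemma \ref{l:first}, is positive definite modulo translations. Then every quasistatic evolution starting from $Y(0)$ agrees with $Y$ on $[0,t_1)$ up to translations. Indeed, agreement before a time $t$ gives agreement at $t$ by (J). It persists for a short time by (S), (N) and the implicit function theorem.
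\end{remark}

\subsection{Existence results}

\begin{theorem}[Existence of global evolutions]\label{thm:main}
There is a function $c:\N\to(0,\infty)$ with the following property. Under Hypothesis \ref{hyp}, for every cluster $E^0$ on $\T_{G(0)}$ with $N$ chambers there is a quasistatic evolution $X$ on $[0,\infty)$ starting from $E^0$ such that:
\begin{enumerate}
\item There are at most $N-1$ extinction times. In $[0,\infty)$ the singular times can accumulate only at extinction times, and only from the left. In particular, if $\kappa=0$, every bounded interval contains finitely many singular times.
\item If $t>0$ is not an extinction time, the $d$-limit $X(t^-)$ exists and is joined to $X(t)$ by a transition curve below the level $P(t^-)$.
\item If at such a time the type of $X(t)$ differs from the type just before $t$, then
\[
P(t^-)-P(t)\ge c(D)
\]
for every integer $D$ larger than $|G(t)|$, $P(t^-)$ and $1/m_i(t)$ for all chambers present at time $t$.
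\end{enumerate}
\end{theorem}

\begin{corollary}[Coarsening reaches a stationary state]\label{cor:freeze}
Let $\kappa>0$ and let $G$ be constant. For every quasistatic evolution there is a time
\[
t_\infty\le \frac{9\,P(E^0)^2}{2\pi^2\kappa}
\]
at which the foam has no films, or consists of parallel strips, or is a tiling by equiangular hexagons. Keeping it constant after $t_\infty$ gives again a quasistatic evolution.
\end{corollary}

We call a network \emph{$\delta$-splittable} if the cells of some chamber can be divided into two groups, each of total area at least $\delta$.

\begin{corollary}[Separate gas for separate cells]\label{cor:cells}
Fix $\delta>0$. Follow the evolution of Theorem \ref{thm:main} until it first becomes $\delta$-splittable, declare one of the two groups to be a new chamber, restart from the resulting cluster, and repeat. Then only finitely many restarts occur in every bounded time interval. Thus the process is global in time, and at no time do two cells of area at least $\delta$ belong to the same chamber.
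\end{corollary}

The proofs are given in Section \ref{s:proofs}.

\section{Auxiliary tools for clusters and networks}\label{s:tools}

\subsection{First variation}

\begin{lemma}[Variations of networks]\label{l:first}
Near a given network, and up to the choice of base points on closed edges, the networks form an analytic manifold. On it, $(G,m)$ is a submersion into $\SL\times\{\sum_im_i=1\}$, and the critical points of $P$ on the fibers are the Plateau foams. In particular, stable networks are Plateau foams. Along a $\mathrm C^1$ family of Plateau foams we have
\begin{equation}\label{eq:chain}
\dot P=p\cdot\dot m+\int T\cdot\dot GG^{-1}T\dd\mu_X .
\end{equation}
\end{lemma}

\begin{proof}
As coordinates we take $G$, the vertices, the centers of the closed circles, and one number $a_e$ for each edge. For a circle $a_e$ is the radius, and for a closed geodesic it is the normal offset. Otherwise it is the signed area between the edge and its chord. This area equals $|\text{chord}|^2(\beta_e-\sin\beta_e)/(8\sin^2(\beta_e/2))$, which has positive derivative in $\beta_e\in(-2\pi,2\pi)$. Varying $a_e$ alone moves area between $l(e)$ and $r(e)$. Since the torus is connected, $(G,m)$ is a submersion.

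Along a $\mathrm C^1$ family write $\partial_t\gamma_e=\dot GG^{-1}\gamma_e+v$ for the lifted edges. Then $v$ is periodic and continuous at the vertices. Let $\mathbf n$ be the right-pointing normal, and let $\tau_x$ be the sum of the three outgoing unit tangents at a vertex $x$. Integrating by parts and using $\det G=1$, we get for every $p\in\R^I$
\[
\dot P-p\cdot\dot m=\int T\cdot\dot GG^{-1}T\dd\mu_X+\sum_e\big(k_e-p_{l(e)}+p_{r(e)}\big)\int_e v\cdot\mathbf n\dd\cH^1-\sum_x v(x)\cdot\tau_x .
\]
This gives \eqref{eq:chain}. The description of the critical points follows from the multiplier rule, by varying first the $a_e$ and then the vertices.
\end{proof}

\subsection{Restoring the areas}

The next lemma is a uniform version of the volume-fixing variations of \cite{Al}.

\begin{lemma}[Area correction and curvature bound]\label{l:area}
For every $D$ there are $\eps_0\in(0,1/D)$ and $\Lambda\ge1$ such that the following holds for every $D$-bounded cluster $E$.
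\begin{enumerate}
\item There is a continuous map $\pi_E$ from $\{F: d(F,E)<\eps_0\}$ to the clusters with areas $m(E)$ such that $\pi_EF=F$ if $m(F)=m(E)$, and
\[
P(\pi_EF)\le P(F)+\Lambda\, d(F,E)\qquad\text{whenever }P(F)\le D .
\]
\item If $E$ is a Plateau foam, then $|k_e|\le\Lambda$ for all edges.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $D$ chambers. We pull back to $\R^2/\Z^2$, where the $D$-bounded clusters form a compact set. By a finite covering it suffices to treat $E$ and $F$ near a fixed element $E^*$ of this set.

Let $Z:=\{z\in\R^I:\sum_i z_i=0\}$. The map $\xi\mapsto(\int_{E_i^*}\operatorname{div}\xi)_i$ sends the smooth vector fields onto $Z$, because a function $\sum_ic_i\mathbf 1_{E^*_i}$ with zero gradient is constant. Let $z\mapsto\xi_z$ be a linear right inverse, and put $\Phi_z:=\mathrm{id}+\xi_z$. For small $z$ we have $m_i(\Phi_zF)=\int_{F_i}\det\nabla\Phi_z$. This is a quadratic polynomial in $z$ whose coefficients are continuous in $F$, and for $F=E^*$ its derivative at $0$ is the identity of $Z$. By the inverse function theorem, the equation $m(\Phi_zF)=m(E)$ has a unique small solution $z$. It is continuous in $F$ and satisfies $|z|\le2|m(F)-m(E)|$. We set $\pi_EF:=\Phi_zF$. Since $|G|\le D$, we have $P(\Phi_zF)\le(1+C|z|)P(F)$, and (1) follows.

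For a Plateau foam, the derivative of $P(\Phi_zE)-p\cdot m(\Phi_zE)$ vanishes at $z=0$. The derivative of $P(\Phi_zE)$ is bounded by $CD$, and that of $m(\Phi_zE)$ has a bounded inverse. Hence all differences $p_i-p_j$ are bounded.
\end{proof}

\subsection{Interpolation and local minimizers}

Nearby clusters can be joined at almost no cost. The argument is modeled on the interpolation lemmas of min-max theory \cite{Pi}.

\begin{lemma}[Interpolation]\label{l:interp}
Let $F_j\to E$ on a fixed torus, with $m(F_j)=m(E)$ and $\sup_jP(F_j)<\infty$. Then $\cB(F_j,E)\le P(F_j)+o(1)$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. It suffices to find, in every subsequence, a further one along which $\cB(F_j,E)\le P(F_j)+2\delta+o(1)$. Since $\mu_E$ has no atoms, we can tile the torus by parallelograms with sides at most $\delta$, all of whose closed translates have $\mu_E$-measure at most $\delta$. By Fubini's theorem, after passing to a subsequence, we can translate the grid $\Gamma$ so that it is null for $\mu_E$ and for all $\mu_{F_j}$, and so that the part of $\Gamma$ on which the traces of $E$ and $F_j$ differ has length $\epsilon_j\to0$.

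We replace $F_j$ by $E$ in one parallelogram after the other, sweeping each of them by a segment parallel to a side. Suppose that $Q$ is being swept, and let $U$ be the union of the open parallelograms already treated. Then the current cluster has length at most
\[
\mu_E(U)+\mu_E(\overline Q)+P(F_j)-\mu_{F_j}(U)+\epsilon_j+\delta .
\]
For each of the finitely many sets $U$, lower semicontinuity gives $\mu_E(U)\le\mu_{F_j}(U)+o(1)$. So the length is at most $P(F_j)+2\delta+o(1)$. The curve stays within distance $d(F_j,E)$ of $E$. Composing it with $\pi_E$, for a sufficiently large $D$, restores the areas at the cost $o(1)$.
\end{proof}

\begin{lemma}[Regularity]\label{l:reg}
If $E$ minimizes $P$ among the clusters with areas $m(E)$ in a $d$-neighborhood of $E$, then $E$ is a Plateau foam.
\end{lemma}

\begin{proof}
By Lemma \ref{l:area}(1) there is $r>0$ such that $P(E)\le P(F)+\Lambda d(E,F)$ whenever $F$ differs from $E$ only in a disc of radius $r$. The structure theorem for planar almost-minimizing clusters states that the boundary of such an $E$ is a locally finite union of $\mathrm C^{1,1}$ curves which meet in threes at angles $2\pi/3$. See \cite[Sec.~1.3]{CLM}, and \cite{Mo1}, \cite[Sec.~30.3]{Ma} for minimizers. This theorem is local, so it applies on the torus. The multiplier rule for smooth deformations gives $p\in\R^I$ such that the interface between $i$ and $j$ has constant curvature $p_i-p_j$.
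\end{proof}

\section{A priori estimates for Plateau foams}\label{s:apriori}

\subsection{Zigzags}

Let $\Gamma\subset\R^2$ be the lifted graph of a network and let $B$ be an open disc. The \emph{defect} of $\Gamma$ in $B$ is
\[
\int_{\Gamma\cap B}|k|\dd\cH^1+\sum|\alpha-2\pi/3| ,
\]
where the sum runs over all angles $\alpha$ at vertices in $B$. A \emph{zigzag} is a maximal oriented path in $\Gamma\cap B$ that turns alternately left and right at successive vertices. A \emph{triod} consists of three arcs joining one vertex to $\partial B$.

\begin{lemma}[Networks with small defect]\label{l:zigzag}
Suppose that the defect in $B$ is less than $\pi/12$.
\begin{enumerate}
\item Every zigzag is a simple arc with two distinct ends on $\partial B$.
\item Two zigzags that reach a vertex $v$ along the same edge and separate there have no common point in $B$ beyond $v$.
\item If $\partial B$ contains no vertex and meets $\Gamma$ transversally in at most three points, then $\Gamma\cap B$ is empty, or a single arc without vertices, or a triod.
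\end{enumerate}
\end{lemma}

\begin{proof}
Follow a zigzag from any of its points, and take its direction there as the $x$-axis. Until the path meets itself, each contribution to the defect is collected at most once. If the first turn is to the left, the direction therefore stays in $J_+:=(-\frac\pi{12},\frac{5\pi}{12})$. Otherwise it stays in $J_-:=-J_+$. Thus $x$ increases strictly, and the path never meets itself. It follows that the whole zigzag has its directions in the same interval and is a graph over the $x$-axis. Since $\Gamma$ is locally finite, (1) holds.

For (2), take the incoming direction at $v$ as the $x$-axis. Let $Z_+$ and $Z_-$ be the zigzags turning left and right at $v$, so that $Z_+$ lies above $Z_-$ just after $v$. Suppose that they first meet again at $w\in B$. Then $w$ is a vertex, reached along different edges, so the incoming directions $\phi_\pm\in J_\pm$ differ by more than $\frac{2\pi}3-\frac\pi{12}$. On the other hand $\phi_+\le\phi_-$, because $Z_+$ arrives from above. This forces $|\phi_\pm|<\frac\pi{12}$, a contradiction.

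In (3), every component of $\Gamma\cap B$ has at least two ends on $\partial B$ by (1), so there is at most one component. If it had two vertices, it would contain an entire edge. By (2), applied at both ends of this edge, the two zigzags running through it in a given direction would have four distinct ends on $\partial B$.
\end{proof}

\subsection{The number of edges}

\begin{proposition}[Bounded complexity]\label{prop:K}
For every $D$ there is $K$ such that every $D$-bounded Plateau foam has at most $K$ edges. For fixed $G$ and $m$, the length takes finitely many values on these foams.
\end{proposition}

\begin{proof}
The lifted graph $\Gamma$ is balanced at the vertices and has curvature at most $\Lambda$, by Lemma \ref{l:area}(2). By the monotonicity formula \cite[\S17]{Si}, $\mathrm e^{\Lambda r}r^{-1}\cH^1(\Gamma\cap B_r)$ is nondecreasing in $r$, for every choice of the origin. Hence $\cH^1(\Gamma\cap B_r)\le C_1r$ for $r\le1$, with $C_1=C_1(D)$. Fix $r\le1$ with $\Lambda C_1r<\pi/12$. Then Lemma \ref{l:zigzag} applies in $B_r$.

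A point that is not a vertex lies on at most four oriented zigzags, and a zigzag meeting $B_{r/2}$ has length at least $r$. So at most $4C_1$ zigzags meet $B_{r/2}$. By Lemma \ref{l:zigzag}(2), every vertex in $B_{r/2}$ is the last common point of two of them. Thus $B_{r/2}$ contains at most $16C_1^2$ vertices, and a covering of the torus bounds the number of edges with vertices. A closed edge has length at least $\min\{2\pi/\Lambda,1/D\}$, so the number of closed edges is bounded too.

By Lemma \ref{l:def}, the $D$-bounded Plateau foams with given $G$ and $m$ form a definable set. By (O1) in Appendix \ref{s:app} it has finitely many components, each connected by piecewise analytic paths. Along these paths $P$ is constant by \eqref{eq:chain}.
\end{proof}

\begin{proposition}[Access to a Plateau foam]\label{prop:access}
For every cluster $E$ there is a Plateau foam $X$ with $\cB(E,X)\le P(E)$.
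\end{proposition}

\begin{proof}
For $h\ge P(E)$ let $\mathcal A_h:=\{F:\cB(E,F)\le h\}$. This set contains $E$, lies in $\{P\le h\}$, and is closed by Lemma \ref{l:interp}. So $P$ attains its minimum $v(h)\le P(E)$ on it.

Let $h>P(E)$ and let $X_h$ be any minimizer. If $F_j\to X_h$ had the same areas and smaller length, Lemma \ref{l:interp} would give $F_j\in\mathcal A_h$ for large $j$, which is impossible. Hence $X_h$ is a Plateau foam by Lemma \ref{l:reg}.

By Proposition \ref{prop:K}, the monotone function $v$ is therefore equal to a constant $v_0$ on some interval $(P(E),h_0]$. Let $X$ be a limit point of $X_h$ as $h\downarrow P(E)$. Then $X\in\mathcal A_h$ for all $h>P(E)$, and $P(X)\le v_0$. Thus $\cB(E,X)\le P(E)$. Moreover, $X$ minimizes $P$ on $\mathcal A_{h_0}$ and so is a Plateau foam.
\end{proof}

\section{Jump transitions}\label{s:jumps}

Throughout this section $D$ is fixed, and $\eps_0,\Lambda,K$ are as above. Let $K'=K'(D)$ bound the number of lifted edges \eqref{eq:edge} that meet a disc of radius $1$, for all $D$-bounded networks with at most $K$ edges. We fix $\eta$ and $r_0>0$ with
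\begin{equation}\label{eq:constants}
\eta=\frac1{36K'},\qquad r_0\le\min\Big\{\frac{\eta}{5\Lambda},\frac1{4D}\Big\},\qquad \pi r_0^2<\eps_0 .
\end{equation}
In particular, closed discs of radius $r_0$ embed into the torus.

\subsection{Tame networks and their limits}\label{ss:tame}

A transition passes through states that are not equilibria. The following class contains enough of them.

\begin{definition}[Tame networks, thresholds]\label{def:tame}
The set $\cT_D$ of \emph{tame} networks consists of the $D$-bounded networks with at most $K$ edges such that
\begin{equation}\label{eq:tame}
|\alpha-2\pi/3|\le\eta\ \text{ for all angles},\qquad |k_e|\min\{\ell_e,r_0\}\le\eta\ \text{ for all edges}.
\end{equation}
Let $\overline\cT_D$ be its closure in the parameter space, where $w_e=0$ is now allowed. We call $V\in\overline\cT_D$ a \emph{threshold} unless it is a network for which all inequalities in \eqref{eq:tame} are strict.
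\end{definition}

The set $\overline\cT_D$ is compact and definable. Every $D$-bounded Plateau foam belongs to it and is not a threshold.

Let tame networks $X_j$ converge to $V\in\overline\cT_D$. The gradients of the indicator functions of their chambers converge to limits that depend only on $V$, and the areas stay away from $0$ and $1$. Hence $X_j$ converges for $d$ to a $D$-bounded cluster $E(V)$, which depends continuously on $V$. We write $m(V):=m(E(V))$ and $L(V):=\sum_e\ell_e$. If $\nu$ denotes the length measure of the edges of $V$, counted with multiplicity, then
\begin{equation}\label{eq:munu}
\mu_{E(V)}\le\nu,\qquad\text{and so}\qquad P(E(V))\le L(V).
\end{equation}

Choose an origin. We call $r\in[0,r_0]$ a \emph{critical radius} of $V$ if $r=|\gamma(u)|$ for a lifted edge $\gamma$, where $u$ is an end point of $[0,1]$ or a critical point of $|\gamma|^2$. There are at most $4K'$ critical radii. For every other $r$, the edges cross $\partial B_r$ transversally in $n(r)\le2K'$ points, counted with multiplicity.

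\begin{lemma}[At most three crossings]\label{l:three}
Let $V\in\overline\cT_D$. If $r\in(0,r_0]$ is not critical and $n(r)\le3$, then in $B_r$ the configuration $V$ is empty, or a single arc without vertices, or an embedded triod of total curvature less than $\pi/12$. If $V$ is not a network, the origin can be chosen so that $n(r)\ge4$ for all non-critical $r\in(0,r_0]$.
\end{lemma}

\begin{proof}
By \eqref{eq:tame}, a lifted edge of a tame network has total curvature at most $2\pi\eta$ in $B_r$, and there are at most $2K'$ angles in $B_r$. So the defect is at most $(2\pi+2)K'\eta<\pi/12$. For large $j$ the network $X_j$ crosses $\partial B_r$ transversally in $n(r)$ points and has no vertex there, so Lemma \ref{l:zigzag}(3) applies to it. The bounds on the angles and on the total curvature pass to the limit and keep the arc or triod embedded. If such a radius exists for every origin, then no edge of $V$ has collapsed and the graph is embedded. Thus $V$ is a network.
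\end{proof}

\subsection{A uniform release of energy}

\begin{proposition}[Uniform drop]\label{prop:drop}
There is $c(D)>0$ such that for every threshold $V\in\overline\cT_D$ there is a transition curve below the level $L(V)$ from $E(V)$ to a cluster $F$ with $P(F)\le L(V)-c(D)$.
\end{proposition}

\begin{proof}
We write $E:=E(V)$ and divide the argument into five steps. The origin will be chosen in Step 4.

\STEP{1. Localized gains.} For a cluster $F$ that agrees with $E$ outside $\overline B_s$, where $s\le r_0$, we set
\[
\Delta_s(F):=\mu_F(\overline B_s)-\nu(\overline B_s)+\Lambda\,d(F,E).
\]
By \eqref{eq:munu}, $\Delta_s(F)$ does not increase when $s$ is enlarged, and
\begin{equation}\label{eq:Delta}
P(F)+\Lambda\, d(F,E)\le L(V)+\Delta_s(F).
\end{equation}
A continuous curve starting at $E$ is \emph{admissible} if all its clusters agree with $E$ outside $\overline B_{r_0}$ and satisfy $\Delta_{r_0}\le0$. No area constraint is imposed on it. We say that $(\rho,\theta)$ is \emph{attained} if some admissible curve ends at a cluster $F$ that agrees with $E$ outside $\overline B_\rho$ and has $\Delta_\rho(F)\le-\theta\rho$.

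It suffices to show that $(r_0,\theta)$ is attained for some $\theta=\theta(D)>0$. Indeed, by \eqref{eq:constants}, \eqref{eq:Delta} and Lemma \ref{l:area}(1), the image of the curve under $\pi_E$ is then the required transition curve, with $c(D)=\theta r_0$.

\STEP{2. Gluing in a gap.} A \emph{gap} is an interval $(\rho,R)\subset(0,r_0)$ without critical radii; $\rho=0$ is allowed. In the corresponding annulus $V$ consists of $n$ arcs, the \emph{legs}, given in polar coordinates by functions $\vartheta_j(r)$. Since $V$ is a limit of embedded graphs, the legs can be numbered so that
\begin{equation}\label{eq:order}
\vartheta_1\le\dots\le\vartheta_n\le\vartheta_1+2\pi ,
\end{equation}
and each of the $n$ sectors between consecutive legs, empty or not, is assigned to one chamber of $E$. Any other functions satisfying \eqref{eq:order} define a partition with the same assignment. Its boundary lies in the union of their graphs.

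Let $M\ge4$, assume $M^3\rho\le R$, and put
\[
a:=M\rho\ \le\ a':=R/M^2 .
\]
A leg has length at least $R/2$, so its curvature satisfies $|k|\le2\eta/R\le1/R$ by \eqref{eq:tame}. Along an arc $\gamma$ of unit speed, $\gamma\times\gamma'-k|\gamma|^2/2$ is constant. Hence the angle $\psi$ between a leg and the radial direction satisfies $|\sin\psi|\le\rho/r+r/(2R)$. For $r\in[a,2a']$ this is at most $1/2$, and so $|r\vartheta_j'|=|\tan\psi|\le2\rho/r+r/R$. We deduce
\begin{equation}\label{eq:legs}
|r\vartheta_j'(r)|\le3/M\qquad\text{and}\qquad|\vartheta_j(r)-\vartheta_j(a)|\le3/M\qquad\text{on }[a,2a'],
\end{equation}
where $\vartheta_j(0)$ is understood as a limit.

Let $\mathsf C$ be the conical partition of the plane defined by the constant angles $\vartheta_j(a)$. A \emph{core of radius $s$ and excess $\zeta$} is a partition $H$ of the plane that agrees with $\mathsf C$ outside $\overline B_s$ and satisfies $\mu_H(\overline B_s)\le ns+\zeta$. It is also a core of any larger radius with the same excess. Its dilation $\lambda H$ is a core of radius $\lambda s$ and excess $\lambda\zeta$, and we put $0H:=\mathsf C$.

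For a core $H$ of positive radius $s\in[a,a']$, let $[H]_s$ be the cluster equal to $H$ in $B_s$ and to $E$ outside $B_{2s}$. In between, it is defined by the angles that are affine in $r$ and join $\vartheta_j(a)$ at $r=s$ to $\vartheta_j(2s)$ at $r=2s$. These angles satisfy \eqref{eq:order}, and $|r\vartheta'|\le6/M$ by \eqref{eq:legs}. So each new leg has length at most $s(1+18/M^2)$. With
\[
\zeta_V:=\nu(\overline B_a)-na
\]
we have $\nu(\overline B_{2s})\ge\zeta_V+2ns$. Moreover, $\Lambda\, d([H]_s,E)\le4\pi\Lambda s^2\le4\pi s/M^2$. Therefore
\begin{equation}\label{eq:glue}
\Delta_{2s}([H]_s)\le\zeta-\zeta_V+C_0\,s/M^2,\qquad C_0:=36K'+4\pi .
\end{equation}

We need one particular core. Suppose that two consecutive rays of $\mathsf C$ enclose an angle $\varphi\in[0,\frac{2\pi}3-\frac\eta2]$. This is always the case if $n\ge4$. Let $u,v$ be their unit vectors, and let $q$ be the point of their bisector at distance $\omega:=\cos(\frac\pi3-\frac\eta4)-\frac12>0$ from the origin. We replace $[0,u]$ and $[0,v]$ by $[0,q]$, $[q,u]$ and $[q,v]$, adding the triangles $0qu$ and $0qv$ to the adjacent sectors. The three segments have total length
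\[
\omega+2\sqrt{1-2\omega\cos(\varphi/2)+\omega^2}\le2-\omega\big(2\cos(\varphi/2)-1\big)+\omega^2\le2-\omega^2 .
\]
This gives a core $\mathsf S$ of radius $1$ and excess $-\sigma$, where $\sigma:=\omega^2$.

\STEP{3. Crossing a gap.} Given $\theta\in(0,1]$, choose $M\ge4$ with $C_0/M\le\frac14\min\{\theta,\sigma\}$, and put $\theta':=\min\{\theta,\sigma\}/(4M^3)$. We claim:
\begin{equation}\label{eq:claim}
\text{if $\rho>0$, $(\rho,\theta)$ is attained, and $(\rho,R)$ is a gap with $n\ge4$, then $(R,\theta')$ is attained.}
\end{equation}
If $R<M^3\rho$, the given curve already has this property. Otherwise we use Step 2. Let $F$ be the end of the given curve, and let $H$ be equal to $F$ in $B_a$ and to $\mathsf C$ outside. Then $H$ is a core of radius $a$ and excess $\zeta:=\zeta_V-\theta\rho$. Note that $C_0a/M^2\le\theta\rho/4$.

We first join $F$ to $[H]_a$ by taking convex combinations of their angle functions on $[a,2a]$. The proof of \eqref{eq:glue} applies to all these clusters and gives $\Delta_{2a}\le-\frac34\theta\rho$. Next we distinguish two cases.

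If $\zeta\le-\theta\rho/2$, we dilate the core. For $1\le\lambda\le a'/a$, estimate \eqref{eq:glue} gives
\[
\Delta_{2\lambda a}([\lambda H]_{\lambda a})\le(\lambda-1)\zeta-\theta\rho+\lambda\theta\rho/4\le-\lambda\theta\rho/4 .
\]
For $\lambda=a'/a$ the right-hand side equals $-\theta R/(4M^3)\le-\theta'R$.

If $\zeta>-\theta\rho/2$, then $\zeta_V>\theta\rho/2$. In this case we shrink the core to a point. As $\lambda$ decreases from $1$ to $0$, we have
\[
\Delta_{2a}([\lambda H]_a)\le\max\{\zeta,0\}-\zeta_V+\theta\rho/4\le-\theta\rho/4 .
\]
Then we let $\mathsf S$ grow. For $0\le\lambda\le a'$ and $s:=\max\{\lambda,a\}$, we have
\begin{equation}\label{eq:grow}
\Delta_{2s}([\lambda\mathsf S]_s)\le-\sigma\lambda-\zeta_V+\theta\rho/4+\sigma\lambda/4\le-\sigma\lambda/2 .
\end{equation}
For $\lambda=a'$ this is at most $-\theta'R$. All these curves are continuous for $d$, and $2a'\le R$. This proves \eqref{eq:claim}.

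\STEP{4. The first gain.} We find an origin, a radius $\rho_1\in(0,r_0]$ and a constant $\theta_1=\theta_1(D)>0$ such that
\begin{equation}\label{eq:seed}
(\rho_1,\theta_1)\text{ is attained},\qquad n(r)\ge4\ \text{ for all non-critical }r\in(\rho_1,r_0).
\end{equation}
There are three kinds of thresholds.

\emph{(a) $V$ is not a network.} We take the origin from Lemma \ref{l:three} and let $(0,\rho_1)$ be the maximal gap starting at $0$. In this gap $n\ge4$ and $a=\zeta_V=0$. Take $M$ and $\theta'$ as in Step 3 for $\theta=1$. The curve $[\lambda\mathsf S]_\lambda$, $0<\lambda\le a'$, tends to $E$ as $\lambda\downarrow0$ and satisfies \eqref{eq:grow} with $\rho=0$. So $(\rho_1,\theta')$ is attained.

\emph{(b) $V$ is a network with an angle $2\pi/3\pm\eta$.} We take the corresponding vertex as the origin. One of its angles is at most $\frac{2\pi}3-\frac\eta2$, so the construction in (a) works in the maximal gap $(0,\rho_1)$. Suppose that $n(r)\le3$ for some non-critical $r\in(\rho_1,r_0)$. By Lemma \ref{l:three}, $V$ is then a triod in $B_r$, centered at the origin and of total curvature less than $\pi/12$. Such a triod has no critical radius in $(0,r)$, whereas $\rho_1$ is one. This proves \eqref{eq:seed}.

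\emph{(c) $V$ is a network with $|k_e|\min\{\ell_e,r_0\}=\eta$ for some edge.} Put $\rho_1:=\min\{\ell_e,r_0\}$ and $k:=|k_e|=\eta/\rho_1\ge5\Lambda$, and take the midpoint of $e$ as the origin. For $s\in[0,\rho_1]$ consider the lens between the central subarc of length $s$ and its chord. Let $F_s$ be obtained by giving this lens to the chamber on the other side of the subarc. This removes the subarc from the boundary and adds at most the chord. Hence
\[
\Delta_{\rho_1}(F_s)\le\frac2k\sin\frac{ks}2-s+\Lambda\,\frac{ks^3}{12}\le-\frac{k^2s^3}{30}+\frac{k^2s^3}{60}=-\frac{k^2s^3}{60},
\]
and $(\rho_1,\eta^2/60)$ is attained. If $\rho_1<r_0$, then $|\beta_e|=\eta$, so $e$ is not closed, and both its vertices lie in $B_{\rho_1}$. Thus $n(r)\ge4$ for non-critical $r>\rho_1$ by Lemma \ref{l:three}.

\STEP{5. Conclusion.} The critical radii divide $(\rho_1,r_0)$ into at most $4K'+1$ gaps. Starting from \eqref{eq:seed}, we apply \eqref{eq:claim} to each of them in turn. The map $\theta\mapsto\theta'\le\theta$ depends only on $D$, so $(r_0,\theta)$ is attained with $\theta=\theta(D)>0$.
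\end{proof}

We may and do assume that $c$ is nonincreasing on $\N$.

\subsection{Relaxation to a well}

\begin{definition}[Wells]
A \emph{well} is a nonempty, compact, path-connected set $W$ of networks with common values of $G$, $m$ and $P$, such that every other network near $W$ with the same $G$ and $m$ is strictly longer.
\end{definition}

The elements of a well are stable Plateau foams of one type, by Lemma \ref{l:first}.

\begin{proposition}[Relaxation]\label{prop:relax}
Let $V\in\overline\cT_D$. There is a well $W$ such that $E(V)$ is joined to every element of $W$ by a transition curve below the level $L(V)$, and one of the following holds:
\begin{itemize}
\item[\upshape(i)] $V$ is a network of the same type as the elements of $W$;
\item[\upshape(ii)] $P(W)\le L(V)-c(D)$.
\end{itemize}
If $V$ is a strictly stable network, then $W$ consists of translates of $V$.
\end{proposition}

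\begin{proof}
Let $\Sigma$ be the set of all $V'\in\overline\cT_D$ with the same $G$ and $m$ as $V$ and with $L(V')\le L(V)$. Let $A$ be the component of $\Sigma$ containing $V$. By (O1), $A$ is compact, path-connected and open in $\Sigma$. By \eqref{eq:munu}, the map $E(\cdot)$ turns paths in $A$ into transition curves below the level $L(V)$.

Suppose that $A$ contains no threshold. Then it consists of networks of one type. Let $W$ be a component of the definable set of minimizers of $L$ on $A$. A network near $W$ with the same $G$ and $m$ and no greater length is tame, because \eqref{eq:tame} is strict on $W$. Thus it lies in $\Sigma$, hence in $A$, hence in $W$. So $W$ is a well, and (i) holds.

If $V$ is strictly stable, its translates form an open and closed subset of $\Sigma$. They are Plateau foams and therefore not thresholds. So we are in the previous case, and $W$ consists of translates of $V$.

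Suppose now that $A$ contains a threshold. By Proposition \ref{prop:drop} we reach, below the level $L(V)$, a cluster $F$ with $P(F)\le L(V)-c(D)$. Proposition \ref{prop:access} gives a Plateau foam $X$ with $\cB(F,X)\le P(F)<L(V)$. Thus $X$ is reached below the level $L(V)$ as well, and $P(X)\le L(V)-c(D)$. Since $X$ is $D$-bounded, it lies in $\cT_D$, and we repeat the argument with $X$ in place of $V$. After at most $D/c(D)$ repetitions we arrive at a well, and (ii) holds.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Continuation from a well}

\begin{lemma}[Local continuation]\label{l:cont}
Let $W$ be a well on $\T_{G(t_0)}$, and put $m(t):=m(W)+(t-t_0)\,b(W)$. There are $\epsilon>0$ and a continuous family of stable Plateau foams $X(t)$ on $\T_{G(t)}$ with areas $m(t)$, $t\in[t_0,t_0+\epsilon]$, which is analytic for $t>t_0$ and satisfies $X(t_0)\in W$.
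\end{lemma}

\begin{proof}
Choose a compact definable neighborhood $U$ of $W$ in the set of networks, so small that $P>P(W)$ on all elements of $U\setminus W$ with the same $G$ and $m$ as $W$. Let $U_t$ be the set of elements of $U$ on $\T_{G(t)}$ with areas $m(t)$. Since $(G,m)$ is a submersion, $U_t\ne\emptyset$ for $t$ near $t_0$, and $\min_{U_t}P\le P(W)+o(1)$ as $t\downarrow t_0$. Hence the minimizers can accumulate only on $W$. For $t$ near $t_0$ they lie in the interior of $U$ and are therefore stable. By (O2) there is a definable selection of minimizers, which is analytic on some interval $(t_0,t_0+\epsilon]$ and has a limit at $t_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We build $X$ from continuous, piecewise analytic branches of stable Plateau foams that solve (N). They are separated by jumps that do not increase the length. For every finite concatenation of this kind, \eqref{eq:chain} and \eqref{eq:pb} give (E). On a bounded time interval, Gr\"onwall's lemma and \eqref{eq:pb} then yield
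\begin{equation}\label{eq:apriori}
\sup_t P(t)+\sum_t\big(P(t^-)-P(t)\big)+\kappa\iint k^2\dd\mu_{X(t)}\dd t+\int\Big(\sum\nolimits_i|\dot m_i|\Big)^2\dd t\le C ,
\end{equation}
where $C$ depends only on $P(E^0)$, $\kappa$, $G$ and the interval.

\STEP{1. The initial time.} If $E^0$ is not a Plateau foam, we replace it by the foam from Proposition \ref{prop:access}. Proposition \ref{prop:relax} then gives a well $W$ with $\cB(E^0,Y)\le P(E^0)$ for all $Y\in W$.

\STEP{2. One stage of the evolution.} Suppose that a well $W$ is given at a time $t_0$. We put
\[
m(t):=m(W)+(t-t_0)\,b(W),\qquad \bar t:=t_0+\frac{\min_im_i(W)}{2+2|b(W)|}.
\]
On $[t_0,\bar t]$ the areas stay above half of their initial values. By \eqref{eq:apriori} we can fix $D'$ so large that all foams constructed below are $D'$-bounded. Let $\mathcal S$ be the set of pairs $(t,Y)$ such that $t\in[t_0,\bar t]$ and $Y$ is a stable, $D'$-bounded Plateau foam on $\T_{G(t)}$ with areas $m(t)$. By Proposition \ref{prop:K} and Lemma \ref{l:def}, this set is bounded and definable. Let $t_0=s_0<\dots<s_q=\bar t$ be the times associated with it in (O3).

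Suppose that at the time $s_l<\bar t$ we have a well with areas $m(s_l)$ and with the type of $W$. We follow the branch of Lemma \ref{l:cont} up to some time in $(s_l,s_{l+1})$. From the point reached we follow the analytic section of $\mathcal S$ given by (O3). This defines a continuous branch $X$ on $[s_l,s_{l+1})$ with at most one interior singular time. Its type is that of $W$, so it solves (N).

By (O2), the parameters of $X(t)$ have a limit $V$ as $t\uparrow s_{l+1}$, and $L(V)=P(s_{l+1}^-)$. Let $D$ be the least integer larger than $|G(s_{l+1})|$, $L(V)$ and all $1/m_i(s_{l+1})$. Then $V\in\overline\cT_D$, and Proposition \ref{prop:relax} provides a well at the time $s_{l+1}$. If alternative (i) holds and $s_{l+1}<\bar t$, we repeat the construction. Otherwise the stage ends, and the next stage starts from this well. Thus a stage contains finitely many singular times, and it ends either at $\bar t$ or with a jump of size at least $c(D)$.

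Every branch starts from an element of the well obtained last. If $V$ is strictly stable, this element is a translate of $V$, and we translate the branch so that it starts from $V$ itself. We do the same at $t=0$ if $E^0$ is strictly stable. Proposition \ref{prop:relax} now gives (J) and assertions (2) and (3) at all times covered by the stages.

\STEP{3. Accumulation of stages.} Let $t^*$ be the limit of the final times of the successive stages. If $t^*=\infty$, the construction is complete. Otherwise \eqref{eq:apriori} shows that $m(t)$ has a limit $m^*$ as $t\uparrow t^*$, and (E) shows that $P(t)$ has a limit $P^*$.

Suppose that all chambers present before $t^*$ have $m_i^*>0$. Then the integers $D$ in Step 2 are bounded by some $D^*$, and we may assume that all foams $X(t)$ are $D^*$-bounded. By \eqref{eq:pb} and Lemma \ref{l:area}(2), $|b|$ is bounded, so $\bar t-t_0$ is bounded below uniformly over the stages. Hence all but finitely many stages end with a jump of size at least $c(D^*)$. This contradicts \eqref{eq:apriori}. So $t^*$ is an extinction time.

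\STEP{4. Restart at an extinction time.} Let $E^*$ be a $d$-limit point of $X(t)$ as $t\uparrow t^*$. It has areas $m^*$ and satisfies $P(E^*)\le P^*$. We discard its null chambers and apply Step 1 to it. This gives a well $W$ with $\cB(E^*,Y)\le P^*$ for all $Y\in W$, from which we continue as in Step 2.

To verify (J) at $t^*$, we show that $\cB(E^-,E^*)\le P^*$ for every other limit point $E^-$. Choose $t_j<t_j'$ tending to $t^*$ from the left, with $X(t_j)\to E^-$ and $X(t_j')\to E^*$. We fill the finitely many jumps in $(t_j,t_j']$ by their transition curves. This gives continuous curves in a fixed compact set of clusters. Along a subsequence their images converge, in the Hausdorff sense, to a compact connected set $\mathcal K$ containing $E^-$ and $E^*$. All elements of $\mathcal K$ have areas $m^*$ and length at most $P^*$ on $\T_{G(t^*)}$. For $\delta>0$, the condition $\cB(F,F')<P^*+\delta$ defines an equivalence relation on $\mathcal K$, whose classes are open by Lemma \ref{l:interp}. So there is only one class. Letting $\delta\downarrow0$ proves the claim.

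By \eqref{eq:apriori}, conditions (N) and (E) extend across $t^*$. The number of chambers decreases at each extinction time, so this step is needed at most $N-1$ times. Hence $X$ is defined on $[0,\infty)$ and satisfies (1). If $\kappa=0$, the areas are constant and there are no extinction times. This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:freeze}]
Let $t_\infty$ be the infimum of the times with $b(X(t))=0$. For $t<t_\infty$ some chamber has $|n_i-6\chi_i|\ge1$, so $\int|k|\dd\mu_{X(t)}\ge\pi/3$ by the Gauss--Bonnet formula. By (E), (J) and the Cauchy--Schwarz inequality, $P^2$ is nonincreasing, and its derivative is at most $-2\kappa\pi^2/9$ a.e.\ on $(0,t_\infty)$. This gives the bound on $t_\infty$.

By right continuity $b(X(t_\infty))=0$, so the constant continuation is a quasistatic evolution. By \eqref{eq:pb} all edges are straight. The Gauss--Bonnet formula now gives $n=6\chi$ for each cell. Thus a cell is an equiangular hexagon, a strip without corners, or the whole torus. A strip cannot be adjacent to a hexagon, and the assertion follows.
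\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cells}]
The areas of the cells are continuous under convergence as networks. By (S), the infimum of the times at which the evolution is $\delta$-splittable is therefore attained. Renaming cells does not change the length, so \eqref{eq:apriori} holds for the whole process, with a constant independent of the number of restarts. Each restart lowers $\sum_im_i^2\in[0,1]$ by at least $2\delta^2$. Between restarts this quantity grows at a rate of at most $2\sum_i|\dot m_i|$, whose integral is bounded by \eqref{eq:apriori}. Hence the number of restarts in a bounded interval is finite.
\end{proof}

\appendix

\section{Definability}\label{s:app}

The structure $\R_{\mathrm{an}}$ is generated by the semialgebraic sets and by the restrictions of analytic functions to compact cubes. A set described by a first-order formula in definable sets is definable. We embed $\R^2/\Z^2$ analytically into $\R^4$ and use the following facts, see \cite[Sec.~4]{vdDM}.
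\begin{itemize}
\item[(O1)] A definable set has finitely many connected components. Each of them is definable, and any two of its points are joined within it by a continuous, piecewise analytic path.
\item[(O2)] A definable family of nonempty sets has a definable selection. A bounded definable map on an interval has one-sided limits everywhere, including the end points, and is analytic outside a finite set.
\item[(O3)] For a bounded definable set $\mathcal S\subset[t_0,\bar t]\times\R^n$ there are times $t_0=s_0<\dots<s_q=\bar t$ with the following property. Every point of $\mathcal S$ over $(s_l,s_{l+1})$ lies on the graph of a definable analytic map on the whole of $(s_l,s_{l+1})$, and this graph is contained in $\mathcal S$.
\end{itemize}
Fact (O3) follows from the analytic cell decomposition. In a bounded cell each coordinate either is an analytic function of the preceding ones or lies between two such functions. In the second case we keep it at a fixed convex combination of the two bounds.

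\begin{lemma}\label{l:def}
For fixed $D$, $K$ and $I$, the set of $D$-bounded networks with at most $K$ edges is definable. So are the functions $P$ and $m$ on it, and its subsets of Plateau foams, of stable networks and of tame networks.
\end{lemma}

\begin{proof}
The parameters with $|G|\le D$ and $\sum_e|w_e|\le D$ form a compact set, on which \eqref{eq:edge} is analytic. Only boundedly many lifted edges meet a fundamental domain. Hence the condition that the edges form an embedded graph of the required kind is a first-order condition. Nearby graphs of this kind are isotopic. So the existence of a cluster with the prescribed labels $l(e)\neq r(e)$ is a locally constant property. It selects a union of components, which is definable by (O1).

The part of a chamber lying in a fundamental domain is bounded by boundedly many subarcs and segments, whose ends depend definably on the parameters. By Green's formula its area is a sum of integrals of $x_1\dd x_2$ over these pieces, and each integral is analytic in the parameters and in the limits of integration. Thus $m$ is definable, and so is $P=\sum_e|w_e|$. The remaining conditions are first-order in these data. For stability it suffices to test competitors of length at most $D$.
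\end{proof}

\end{document}
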